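\documentclass[10pt,a4paper,oneside]{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[width=13.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\so}{\mathrm{so}}
\renewcommand{\sp}{\mathrm{sp}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\la}{\lambda}
\newcommand{\lar}[1]{\lambda^{(#1)}}
\newcommand{\mur}[1]{\mu^{(#1)}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Twisted universal characters]
{Twisted universal characters\\ and a reflection of the abacus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Littlewood showed that a Schur function whose variables are twisted by a
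$t$-th root of unity either vanishes or splits into factors indexed by a
$t$-quotient. Albion, building on work of Ayyer and Kumari, proved three
analogues for the universal symplectic and orthogonal characters. We give one
short proof of all three, including the vanishing conditions and the exact
signs. The columns of the defining determinant are relabelled by the beta set
of the $t$-core. After this the twisted matrix is a direct sum, and the factors
can be read off its blocks.
\end{abstract}

\maketitle

\section{Introduction}

One of the older results on Schur functions, found by Littlewood and Richardson
and recorded in \cite[\S7.3]{Littlewood40}, describes what happens to $s_\la$
when each variable is replaced by its $t$ complex $t$-th roots. The outcome is
zero if $\la$ has nonempty $t$-core, and otherwise it is a signed product of
$t$ Schur functions. On the ring of symmetric functions this substitution is
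the endomorphism $\varphi_t$ determined by
\begin{equation}\label{Eq_phi}
\varphi_t h_k=\begin{cases}h_{k/t}&\text{if $t\mid k$},\\
0&\text{if $t\nmid k$}.\end{cases}
\end{equation}
Farahat \cite{Farahat58} and Macdonald \cite[p.~91]{Macdonald95} treated skew
shapes by sorting the rows and columns of the Jacobi--Trudi determinant modulo
$t$.

Analogues for the symplectic and orthogonal groups are due to Lecouvey
\cite{Lecouvey09} and to Ayyer and Kumari \cite{AK22}. Albion
\cite[Theorems~3.2--3.4]{Albion23} established the corresponding identities for
the universal characters $\oo_\la$, $\sp_\la$ and $\so_\la$, and these are our
subject. We know of two proofs at this level. The original one adapts
Macdonald's argument one character at a time. The blocks it produces must be
moved, cleared of signs and rearranged in three cases before they can be
recognised, and the symplectic case goes through a dual determinant and several
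lemmas on signs under conjugation. The second proof \cite{Albion25} is uniform,
and covers a two-parameter family of determinants \cite{BW92,HK11} which we do
not treat here. It expands the character in skew Schur functions, applies the
skew factorisation to each term, and reassembles the sum by means of a
structure theorem for the cores and quotients of $z$-asymmetric partitions.

The proof given here needs no skew factorisation, structure theorem or duality,
and no block has to be rearranged. Each of the characters is a determinant with
entries
\[
h_{x-y}\pm h_{x-y^*},
\]
where $y\mapsto y^*$ is a reflection of the integers, $x$ runs over the beta
set of $\la$, and $y$ runs over the beta set of the empty partition. Reflecting
a column label changes the column by a sign at most. Whenever the twisted
character is nonzero, such reflections carry the beta set of the empty partition
to that of the $t$-core of $\la$, and we make this change \emph{before} applying
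$\varphi_t$. Each residue class then contains equally many rows and columns, the
twisted matrix is a direct sum, and its blocks are the standard matrices for the
factors. The sign is found by reflecting one label at a time.

Sorting modulo $t$ is taken from \cite{Farahat58,Macdonald95,Albion23}, and the
use of a parameter $z$ to handle all types together from \cite{AK22,Albion25}.
Our change of columns is a signed permutation, and in this respect it is related
to the Weyl group element whose signature appears in Lecouvey's formulae
\cite{Lecouvey09}. What we add is the choice of the core as the set of column
labels, and the resulting one-step computation of the sign.

Section~\ref{Sec_prelim} fixes notation and Section~\ref{Sec_results} states the
factorisations. The whole argument consists of the two lemmas of
Section~\ref{Sec_lemmas} and the calculation in Section~\ref{Sec_proofs}.
Section~\ref{Sec_other}, on which nothing else depends, expresses the sign in
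terms of ribbons and recalls the skew Schur case.

\section{Preliminaries}\label{Sec_prelim}

\subsection{Partitions}
We use the notation of \cite{Macdonald95}. Thus $l(\nu)$, $\abs{\nu}$ and $\nu'$
are the length, size and conjugate of a partition $\nu$. The number of boxes on
its main diagonal is $\rk(\nu)$, and its Frobenius notation is $\nu=(a\mid b)$,
where $a_i=\nu_i-i$ and $b_i=\nu'_i-i$ for $1\leq i\leq\rk(\nu)$. As in
\cite{AK22}, $\nu$ is \emph{$z$-asymmetric} if $b_i=a_i+z$ for all $i$. For
$z=-1,0,1$ such partitions are called \emph{orthogonal}, \emph{self-conjugate}
and \emph{symplectic}. By \cite[I.(1.7)]{Macdonald95}, if $p\geq l(\nu)$ and
$q\geq\nu_1$ then
\begin{equation}\label{Eq_complement}
\{-p,\dots,q-1\}=\{\nu_i-i:1\leq i\leq p\}\sqcup\{j-1-\nu'_j:1\leq j\leq q\}.
\end{equation}

\subsection{Cores and quotients}
Fix integers $t\geq2$ and $n\geq1$, and a partition $\la$ with $l(\la)\leq nt$.
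The \emph{beads} of $\la$ are the integers $\la_i-i$ for $1\leq i\leq nt$. They
form the usual beta set shifted by $-nt$, a shift which does not affect residues
modulo $t$. For $0\leq r\leq t-1$, \emph{runner $r$} is the residue class of $r$
modulo $t$, and $m_r=m_r(\la;nt)$ is the number of beads on it. Write these
beads in decreasing order as
\begin{equation}\label{Eq_x}
x_{r,k}=r+t\big(m_r-n-k+\lar{r}_k\big),\qquad 1\leq k\leq m_r.
\end{equation}
This defines partitions $\lar{r}$ of length at most $m_r$, which make up the
\emph{$t$-quotient} of $\la$. The \emph{$t$-core} $\kappa$ of $\la$ is the
partition with beads
\begin{equation}\label{Eq_y}
y_{r,k}=r+t(m_r-n-k),\qquad 1\leq k\leq m_r.
\end{equation}
These are the definitions of \cite[p.~12]{Macdonald95} and \cite{Albion23}. We
also use the formula \eqref{Eq_y} for arbitrary $k\in\mathbb{Z}$.

Let $X_\la$ be the list of the numbers \eqref{Eq_x}, ordered first by increasing
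$r$ and then by increasing $k$. Let $w_\la=w_t(\la;nt)$ be the permutation which
sorts $(\la_1-1,\dots,\la_{nt}-nt)$ into $X_\la$. Let $Y_m$ be the list of the
numbers \eqref{Eq_y}, ordered in the same way. The list $Y_m$ and the core
$\kappa$ depend only on $m=(m_0,\dots,m_{t-1})$, which may be any vector of
nonnegative integers with sum $nt$.

\subsection{Symmetric functions and universal characters}
The ring of symmetric functions is $\mathbb{Z}[h_1,h_2,\dots]$. We put $h_0=1$
and $h_k=0$ for $k<0$, so that \eqref{Eq_phi} holds for every integer $k$. The
skew Schur functions are $s_{\la/\mu}=\det(h_{\la_i-\mu_j-i+j})$. The universal
characters \cite{KT87,Koike97,Albion23} are instances of
\begin{equation}\label{Eq_chi}
\chi^{z,\eta}_\la:=\det_{1\leq i,j\leq N}
\big(h_{\la_i-i+j}+\eta\,h_{\la_i-i-j+1+z}\big),
\end{equation}
namely
\begin{equation}\label{Eq_four}
\oo_\la=\chi^{-1,-1}_\la,\qquad 2\,\sp_\la=\chi^{1,1}_\la,\qquad
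\so_\la=\chi^{0,1}_\la,\qquad \so^-_\la=\chi^{0,-1}_\la.
\end{equation}
Here $N$ is any positive integer with $N\geq l(\la)$. From now on $(z,\eta)$ is
one of the four pairs in \eqref{Eq_four}.

Koike's rational universal character, with its two alphabets taken equal, is
$\rs_{\la,\mu}=\sum_\nu(-1)^{\abs{\nu}}s_{\la/\nu}s_{\mu/\nu'}$. We need it only
in its determinantal form \cite{Koike89}: for $p\geq l(\la)$ and $q\geq l(\mu)$,
\begin{equation}\label{Eq_rs}
\rs_{\la,\mu}=\det\begin{pmatrix}
(h_{\la_i-i+j})_{p\times p}&(h_{\la_i-i-j+1})_{p\times q}\\
(h_{\mu_i-i-j+1})_{q\times p}&(h_{\mu_i-i+j})_{q\times q}
\end{pmatrix}.
\end{equation}
This is a Laplace expansion along the first $p$ rows. Indeed, label the columns
$-1,\dots,-p,0,\dots,q-1$. The splitting \eqref{Eq_complement} of the labels
gives the minors $s_{\la/\nu}$ and $s_{\mu/\nu'}$, and adding a box to $\nu$
transposes two labels, so the sign is $(-1)^{\abs{\nu}}$.

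\section{Summary of results}\label{Sec_results}

Throughout, $\la$ is any partition of length at most $nt$, its $t$-core is
$\kappa$, and $d:=\rk(\kappa)$. The following three statements are
\cite[Theorems~3.2--3.4]{Albion23}. (They are trivial for $n=0$, which is why we
assume $n\geq1$.)

\begin{theorem}\label{Thm_o}
If $\kappa$ is not orthogonal then $\varphi_t\oo_\la=0$. If it is, then
\[
\varphi_t\oo_\la=(-1)^{\varepsilon^{\oo}}\sgn(w_\la)\,\oo_{\lar{0}}
\prod_{r=1}^{\lfloor(t-1)/2\rfloor}\rs_{\lar{r},\lar{t-r}}
\times\begin{cases}\so^-_{\lar{t/2}}&\text{$t$ even},\\
1&\text{$t$ odd},\end{cases}
\]
with
\[
\varepsilon^{\oo}=\sum_{s=\lfloor(t+2)/2\rfloor}^{t-1}\binom{m_s+1}{2}+d+
\begin{cases}\binom{n+1}{2}+nd&\text{$t$ even},\\0&\text{$t$ odd}.\end{cases}
\]
\end{theorem}

\begin{theorem}\label{Thm_sp}
If $\kappa$ is not symplectic then $\varphi_t\sp_\la=0$. If it is, then
\[
\varphi_t\sp_\la=(-1)^{\varepsilon^{\sp}}\sgn(w_\la)\,\sp_{\lar{t-1}}
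\prod_{r=0}^{\lfloor(t-3)/2\rfloor}\rs_{\lar{r},\lar{t-r-2}}
\times\begin{cases}\so_{\lar{(t-2)/2}}&\text{$t$ even},\\
1&\text{$t$ odd},\end{cases}
\]
with
\[
\varepsilon^{\sp}=\sum_{s=\lfloor t/2\rfloor}^{t-2}\binom{m_s+1}{2}+
\begin{cases}\binom{n+1}{2}+nd&\text{$t$ even},\\0&\text{$t$ odd}.\end{cases}
\]
\end{theorem}

\begin{theorem}\label{Thm_so}
If $\kappa$ is not self-conjugate then $\varphi_t\so_\la=0$. If it is, then
\[
\varphi_t\so_\la=(-1)^{\varepsilon^{\so}}\sgn(w_\la)
\prod_{r=0}^{\lfloor(t-2)/2\rfloor}\rs_{\lar{r},\lar{t-r-1}}
\times\begin{cases}1&\text{$t$ even},\\
\so_{\lar{(t-1)/2}}&\text{$t$ odd},\end{cases}
\]
with
\[
\varepsilon^{\so}=\sum_{s=\lfloor(t+1)/2\rfloor}^{t-1}\binom{m_s+1}{2}+
\begin{cases}0&\text{$t$ even},\\nd&\text{$t$ odd}.\end{cases}
\]
\end{theorem}

We prove them as a single statement. The reflection
\[
y^*:=-1-z-y\qquad(y\in\mathbb{Z})
\]
carries runner $r$ onto some runner $\bar r$. Define the integer $z_r$ by
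\begin{equation}\label{Eq_bar}
r+\bar r+1+z=t(1+z_r).
\end{equation}
Explicitly, $\bar r=t-1-z-r$ and $z_r=0$, with two exceptions: $r=0$ when
$z=-1$, and $r=t-1$ when $z=1$. In the exceptional cases $\bar r=r$ and $z_r=z$.

\begin{theorem}\label{Thm_main}
If $\kappa$ is not $z$-asymmetric then $\varphi_t\chi^{z,\eta}_\la=0$. If it is,
then
\[
\varphi_t\chi^{z,\eta}_\la=\eta^d(-1)^E\sgn(w_\la)
\prod_{r<\bar r}\rs_{\lar{r},\lar{\bar r}}
\prod_{r=\bar r}\chi^{z_r,\eta}_{\lar{r}},
\]
with
\begin{equation}\label{Eq_E}
E=\sum_{s>\bar s}\binom{m_s+1}{2}+(t+z)nd+z(t+1)\binom{n+1}{2}.
\end{equation}
\end{theorem}

\section{Auxiliary results}\label{Sec_lemmas}

Call $m$ \emph{balanced} if $m_r+m_{\bar r}=2n$ for every $r$. Our first lemma
is due to Ayyer and Kumari \cite[Lemmas~3.6 and~3.13]{AK22}, and we include a
proof.

\begin{lemma}\label{Lem_core}
The core $\kappa$ is $z$-asymmetric if and only if $m$ is balanced. In that case
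$d=\sum_{s>\bar s}\abs{m_s-n}$.
\end{lemma}

\begin{proof}
Write $\kappa=(a\mid b)$. Let $P$ be the set of nonnegative beads of $\kappa$,
and $G$ the set of integers in $[-nt,-1]$ which are not beads of $\kappa$. By
\eqref{Eq_complement}, $P=\{a_i\}$ and $G=\{-1-b_i\}$, so $\kappa$ is
$z$-asymmetric if and only if $G=P^*$. By \eqref{Eq_y}, the parts of $P$ and $G$
on runner $r$ are
\[
P_r=\{r+tk:0\leq k<m_r-n\},\qquad G_r=\{r-t(k+1):0\leq k<n-m_r\}.
\]
If $G=P^*$ then $m_r-n=\abs{P_r}-\abs{G_r}=\abs{P_r}-\abs{P_{\bar r}}$, so $m$
is balanced. Conversely, let $m$ be balanced. If $r=\bar r$ then $P_r$ and $G_r$
are empty. If $r\neq\bar r$ then $(r+tk)^*=\bar r-t(k+1)$, so
$P_r^*=G_{\bar r}$. Hence $G=P^*$. Finally, $d=\abs{P}$, and each pair of
runners $s>\bar s$ contributes $\abs{m_s-n}$ elements to $P$.
\end{proof}

For balanced $m$ the reflection acts simply on the numbers \eqref{Eq_y}:
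\begin{equation}\label{Eq_reflect}
y_{\bar r,l}^*=y_{r,1+z_r-l},
\end{equation}
because $y_{\bar r,l}+y_{r,1+z_r-l}=r+\bar r-t(1+z_r)=-1-z$.

For two lists $X=(x_i)$ and $Y=(y_j)$ of $nt$ integers, put
\[
D(X,Y):=\det\big(h_{x_i-y_j}+\eta\,h_{x_i-y_j^*}\big).
\]
This is alternating in $X$ and in $Y$. Since $\eta^2=1$, replacing one entry
$y_j$ by $y_j^*$ multiplies it by $\eta$. With $J:=(-1,-2,\dots,-nt)$, sorting
the rows of \eqref{Eq_chi} gives
\begin{equation}\label{Eq_start}
\chi^{z,\eta}_\la=\sgn(w_\la)\,D(X_\la,J).
\end{equation}
The next lemma replaces the column labels $J$ by the beads of the core.

\begin{lemma}\label{Lem_columns}
If $m$ is balanced, then $D(X,J)=\eta^d(-1)^E\,D(X,Y_m)$ for every list $X$.
\end{lemma}

\begin{proof}
Put $\theta:=\eta(-1)^{(t+z)n}$ and
\[
\sigma(m):=\prod_{s>\bar s}(-1)^{\binom{m_s+1}{2}}\theta^{\,m_s-n}.
\]
We claim that $\sigma(m)D(X,Y_m)$ is the same for all balanced $m$.

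Take $r<s=\bar r$ with $m_s\geq1$, and form $m'$ by lowering $m_s$ and raising
$m_r$ by one. Any two balanced vectors are connected by such steps and their
inverses. By \eqref{Eq_reflect} we have $y_{s,1}^*=y_{r,0}$. So $Y_{m'}$ arises
from $Y_m$ by reflecting the first entry on runner $s$ and moving it in front of
the entries on runner $r$. The reflection permutes the runners strictly between
$r$ and $s$, so together they hold $(s-r-1)n$ entries. The number of entries
passed is therefore
\[
m_r+(s-r-1)n\equiv m_s+(t+z)n\pmod 2,
\]
where we used $m_r+m_s=2n$ and $r+s+1=t-z$. Thus the step multiplies $D(X,Y_m)$
by $(-1)^{m_s}\theta$. It multiplies $\sigma(m)$ by the same sign, since
$\binom{m_s+1}{2}-\binom{m_s}{2}=m_s$. This proves the claim.

Now evaluate at $m=(n,\dots,n)$. Here $Y_m$ is a rearrangement of $J$ with
$\binom{t}{2}\binom{n+1}{2}$ inversions, because for $r<s$ we have $r-tk<s-tl$
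exactly when $k\geq l$. Also $\sigma(m)=(-1)^{p\binom{n+1}{2}}$, where
$p=\lfloor(t-\abs{z})/2\rfloor$ is the number of pairs $s>\bar s$. As
$\binom{t}{2}+p\equiv\lfloor t/2\rfloor-p\equiv z(t+1)\pmod 2$, every balanced
$m$ satisfies
\[
\sigma(m)\,D(X,Y_m)=(-1)^{z(t+1)\binom{n+1}{2}}D(X,J).
\]
By Lemma~\ref{Lem_core} the powers of $\theta$ in $\sigma(m)$ multiply to
$\theta^d$, and the result follows.
\end{proof}

\section{Proofs of theorems}\label{Sec_proofs}

\subsection{Proof of Theorem~\ref{Thm_main}}
If $x$ lies on runner $r$, then $\varphi_t(h_{x-y}+\eta h_{x-y^*})$ vanishes
unless $y$ lies on runner $r$ or $\bar r$. So a nonzero term in the expansion of
$\varphi_tD(X_\la,J)$ matches the rows on these runners bijectively with the
columns on them. Since $J$ has $n$ entries on every runner, this forces $m$ to
be balanced. By \eqref{Eq_start} and Lemma~\ref{Lem_core}, the vanishing
statement follows.

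Now let $\kappa$ be $z$-asymmetric, so that $m$ is balanced. By \eqref{Eq_start}
and Lemma~\ref{Lem_columns},
\[
\chi^{z,\eta}_\la=\eta^d(-1)^E\sgn(w_\la)\,D(X_\la,Y_m).
\]
The rows and the columns of the last determinant are indexed by the same pairs
$(r,k)$, $1\leq k\leq m_r$, in the same order. By \eqref{Eq_x} and \eqref{Eq_y}
we have $x_{r,k}-y_{r,l}=t(\lar{r}_k-k+l)$ for every integer $l$. Together with
\eqref{Eq_reflect}, this shows that $\varphi_t$ sends the entry in row $(r,k)$
and column $(s,l)$ to
\[
\delta_{s,r}\,h_{\lar{r}_k-k+l}
+\eta\,\delta_{s,\bar r}\,h_{\lar{r}_k-k-l+1+z_r}.
\]
Hence $\varphi_tD(X_\la,Y_m)$ is the product of the principal minors belonging
to the sets $\{r,\bar r\}$. No sign arises, as rows and columns are grouped by
the same permutation.

If $r=\bar r$, the minor is the determinant \eqref{Eq_chi} for
$\chi^{z_r,\eta}_{\lar{r}}$, with $N=m_r=n$. If $r<\bar r$, then
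$z_r=z_{\bar r}=0$ and the minor is the determinant \eqref{Eq_rs} for
$\rs_{\lar{r},\lar{\bar r}}$, with $(p,q)=(m_r,m_{\bar r})$ and with both
off-diagonal blocks multiplied by $\eta$. Conjugation by
$\mathrm{diag}(I_p,\eta I_q)$ removes these factors. \qed

\subsection{Proof of Theorems~\ref{Thm_o}--\ref{Thm_so}}
These are the cases $(z,\eta)=(-1,-1)$, $(1,1)$ and $(0,1)$ of
Theorem~\ref{Thm_main}, in which the notation reads as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
\chi^{z,\eta}&\oo&2\,\sp&\so\\\hline
\bar r \bmod t&t-r&t-r-2&t-r-1\\
r<\bar r&1\leq r\leq\lfloor\frac{t-1}{2}\rfloor
&0\leq r\leq\lfloor\frac{t-3}{2}\rfloor
&0\leq r\leq\lfloor\frac{t-2}{2}\rfloor\\
s>\bar s&\lfloor\frac{t+2}{2}\rfloor\leq s\leq t-1
&\lfloor\frac{t}{2}\rfloor\leq s\leq t-2
&\lfloor\frac{t+1}{2}\rfloor\leq s\leq t-1\\
r=\bar r,\ z_r\neq0&\oo_{\lar{0}}&2\,\sp_{\lar{t-1}}&\text{none}\\
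r=\bar r,\ z_r=0&\so^-_{\lar{t/2}}\ (t\text{ even})
&\so_{\lar{(t-2)/2}}\ (t\text{ even})
&\so_{\lar{(t-1)/2}}\ (t\text{ odd})
\end{array}
\]
Modulo $2$, the last two terms of \eqref{Eq_E} add up to
$(t+1)\big(\binom{n+1}{2}+nd\big)$ if $z=\pm1$, and to $tnd$ if $z=0$. The
factor $\eta^d$ supplies the extra summand $d$ in $\varepsilon^{\oo}$. In the
symplectic case the factor $2$ cancels from both sides. \qed

\subsection{An example}
Take $\oo_\la$ with $\la=(8,4,4,4)$, $t=3$ and $n=2$, so that $y^*=-y$. Then
\[
X_\la=(0,-6;\;7,1,-5;\;2),\qquad Y_m=(-3,-6;\;1,-2,-5;\;-4),
\]
with $m=(2,3,1)$, core $(2)$ and quotient $((1),(2,1),(2))$. To pass from $J$ to
$Y_m$ we reflect $-1$ to $1$ and apply an odd permutation, and these two signs
cancel. Since $w_\la=461352$ is odd,
\[
\varphi_3\oo_\la=-\det\left(\begin{array}{cc|cccc}
h_1&h_2&0&0&0&0\\
0&1&0&0&0&0\\\hline
0&0&h_2&h_3&h_4&-h_1\\
0&0&1&h_1&h_2&0\\
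0&0&0&0&1&0\\
0&0&-h_1&-1&0&h_2
\end{array}\right)=-\oo_{(1)}\,\rs_{(2,1),(2)}.
\]

\section{Other signs and factorisations}\label{Sec_other}

\subsection{The sign in terms of ribbons}
Removing a $t$-ribbon from a partition amounts to moving a bead from $x$ to a
vacant position $x-t$, and the height of the ribbon is the number of beads
strictly between the two positions \cite[\S2.7]{JK81}. The move does not disturb
the order of the beads on a runner, so it multiplies $\sgn(w_\la)$ by $-1$ to
the power of the height. Suppose $\mu$ is reached from $\la$ by such removals,
that is, $\la/\mu$ is \emph{$t$-tileable}, and let $\sgn_t(\la/\mu)$ be $-1$ to
the power of the total height. We obtain the known relation
\begin{equation}\label{Eq_ribbon}
\sgn_t(\la/\mu)=\sgn(w_\la)\sgn(w_\mu).
\end{equation}
Reflecting the columns in another order now gives the sign in the form found in
\cite{Albion25}, which is visibly independent of $n$.

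\begin{prop}
For $z$-asymmetric $\kappa$, the sign $\eta^d(-1)^E\sgn(w_\la)$ equals
$(-1)^{\abs{\kappa}/2}\sgn_t(\la/\kappa)$ in the case of $\oo_\la$ and
$\sp_\la$, and $(-1)^{(\abs{\kappa}-d)/2}\sgn_t(\la/\kappa)$ in the case of
$\so_\la$.
\end{prop}

\begin{proof}
Write $\kappa=(a\mid b)$. For $i=d,\dots,1$ in turn, reflect the entry $-1-b_i$
of $J$ to $a_i$ and move it to the front, past $b_i$ entries. The result is the
decreasing list of the beads of $\kappa$, which $w_\kappa$ sorts into $Y_m$.
Comparing with Lemma~\ref{Lem_columns} for $X=J$, where
$D(J,J)=\chi^{z,\eta}_\varnothing\neq0$, gives
$(-1)^E=(-1)^{b_1+\dots+b_d}\sgn(w_\kappa)$. Now use \eqref{Eq_ribbon} and
$\abs{\kappa}=2(b_1+\dots+b_d)+(1-z)d$.
\end{proof}

\subsection{Skew Schur functions}
For completeness we recall Macdonald's proof \cite[p.~91]{Macdonald95} of the
remaining factorisation stated in \cite[Theorem~3.1]{Albion23}. It says that
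$\varphi_ts_{\la/\mu}$ is zero if $\la/\mu$ is not $t$-tileable, and otherwise
\[
\varphi_ts_{\la/\mu}=\sgn_t(\la/\mu)\prod_{r=0}^{t-1}s_{\lar{r}/\mur{r}}.
\]
We have $s_{\la/\mu}=\sgn(w_\la)\sgn(w_\mu)\det(h_{x-y})$, where $x$ runs
through $X_\la$ and $y$ through $X_\mu$. Under $\varphi_t$ this vanishes unless
$\la$ and $\mu$ have the same vector $m$. If they do, then by \eqref{Eq_x} the
block on runner $r$ has determinant $s_{\lar{r}/\mur{r}}$, which vanishes unless
$\mur{r}\subseteq\lar{r}$. These conditions say exactly that the beads of $\la$
can be moved along their runners to those of $\mu$ by steps $x\mapsto x-t$, and
\eqref{Eq_ribbon} gives the sign.

\end{document}
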